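\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Zlb}{\overline{\mathbb{Z}}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
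\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}

\title{Ordinary isogeny classes and anticyclotomic Kolyvagin systems of elliptic units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and $X$ a modular curve of level prime to $p$ over $\overline{\FF}_p$. Ihara determined the subgroup of the Jacobian that the supersingular points generate. We take up the same problem for a single ordinary isogeny class, and prove two unconditional results:
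\begin{itemize}
\item[1.] The values on the class of any $s$ independent modular units generate $(\overline{\FF}_p^\times)^s$. For instance, if $p$ is odd, every element of $\overline{\FF}_p^\times$ is a product of Legendre invariants of curves isogenous to a given ordinary curve.
\item[2.] For every $\epsilon>0$ and infinitely many $q$, the $\FF_q$-points of the class generate a subgroup of index at most $q^\epsilon$ in the $\FF_q$-points of the Jacobian.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The non-cuspidal points of a modular curve in characteristic $p$ fall into isogeny classes. One of them is supersingular, and its place in the class field theory of the curve is well understood. This article concerns the others.

Put $k=\overline{\FF}_p$. By a modular curve we mean a quotient $X$ of the connected curve $X(N)_{/k}$ by a subgroup of $\SL_2(\ZZ/N)$, where $p\nmid N$. Ihara \cite{Ihara} proved that no non-trivial unramified covering of the natural model of $X(N)$ over $\FF_{p^2}$ splits all the supersingular points. Their differences therefore generate the group of $\FF_{p^2}$-points of the Jacobian. Surjectivity statements of this kind control the reduction of Heegner points at inert primes in the work of Cornut \cite{Cornut} and of Bertolini--Darmon \cite{BD}.

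Now let $E_0/k$ be an ordinary elliptic curve. Write $\cI_X\subset X(k)$ for the set of points whose underlying elliptic curve is isogenous to $E_0$. This set is infinite, and the counterpart of Ihara's theorem would be a positive answer to the following.

\begin{question}\label{question}
Do the differences of points of $\cI_X$ generate the group of $k$-points of the generalized Jacobian of $X$ with respect to the cusps?
\end{question}

The position of ordinary isogeny classes over $k$ has been studied in connection with a question of Chai--Oort \cite{CO}. Shankar--Tsimerman \cite{ST} used sum-product estimates to construct a hypersurface in $X(1)^{270}$ that meets every isogeny class. Their argument rests on the size of a class, which is about $\sqrt q$ over $\FF_q$. Size alone does not decide Question~\ref{question}: for a fixed prime $\ell$, the elements of $\FF_q^\times$ of order prime to $\ell$ form a subgroup of index $O(\log q)$, which leaves ample room for such a set. As far as we are aware, it was not known whether each prime $\ell\neq p$ divides the multiplicative order of some Legendre invariant in a given ordinary class.

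The generalized Jacobian is isogenous to the product of the Jacobian $J$ and a torus, and the map to the torus is given by modular units. We answer Question~\ref{question} for the torus, with no condition on $p$, $E_0$ or $X$. We can also allow supersingular zeros and poles. For non-zero rational functions $u_1,\dots,u_s$ on $X$, we use two hypotheses:
\begin{itemize}
\item[(\textbf{div})] Every zero or pole of each $u_i$ is a cusp or a supersingular point.
\item[(\textbf{ind})] The cuspidal parts of the divisors of $u_1,\dots,u_s$ are linearly independent.
\end{itemize}
Both hold for modular units that are multiplicatively independent modulo constants.

\begin{theorem}\label{thm:main}
Let $E_0/k$ be an ordinary elliptic curve, $X$ a modular curve of level prime to $p$, and $u_1,\dots,u_s$ rational functions on $X$ satisfying {\rm(\textbf{div})} and {\rm(\textbf{ind})}. Then the group $(k^\times)^s$ is generated by the elements
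\[
\left(\frac{u_1(x)}{u_1(x')},\dots,\frac{u_s(x)}{u_s(x')}\right),\qquad x,x'\in\cI_X .
\]
\end{theorem}

The cases $X=X(2)$ and $X=X(1)$ read as follows.

\begin{corollary}
Let $E_0/k$ be an ordinary elliptic curve.
\begin{itemize}
\item[i)] Suppose that $p$ is odd. The pairs $(\lambda,1-\lambda)$ such that $y^2=x(x-1)(x-\lambda)$ is isogenous to $E_0$ generate $k^\times\times k^\times$.
\item[ii)] Let $j_0$ be a supersingular $j$-invariant. The elements $j(E)-j_0$, for $E$ isogenous to $E_0$, generate $k^\times$. In particular, if $p\not\equiv1\bmod 3$, the $j$-invariants of any ordinary isogeny class generate $k^\times$.
\end{itemize}
\end{corollary}

We do not settle Question~\ref{question} for the factor $J$. There we prove an approximate statement.

\begin{theorem}\label{thm:jac}
Fix a model of $X$ over a finite field and let $\epsilon>0$. For infinitely many finite extensions $\FF_q$ of that field, the differences of points of $\cI_X\cap X(\FF_q)$ generate a subgroup of index at most $q^\epsilon$ in $J(\FF_q)$.
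\end{theorem}

\begin{remark}
Our proof of Theorem~\ref{thm:main} passes through characteristic zero and uses the analytic class number formula. The analogous input for $J$ would be the Birch and Swinnerton-Dyer formula over ring class fields. This is why Theorem~\ref{thm:jac} is proved differently, by applying Weil's bound at a higher level.
\end{remark}

Here is an outline of the proof of Theorem~\ref{thm:main}. Suppose that it fails for the $\ell$-primary part of $(k^\times)^s$, and let $K$ be the CM field of $E_0$.

In \S\ref{sec:units}, we use the Hecke action to replace the $u_i$ by explicit combinations of Siegel units with a central character $\omega$. Their values on the class are reductions of elliptic units of $K$ at a prime $\fp$ above $p$. As $\omega$ is fixed, we only obtain information along ring class extensions.

In \S\ref{sec:elliptic}, we recall elliptic units and their index formula. In \S\ref{sec:koly}, we form Kolyvagin's derivative classes using only primes that are inert in $K$, and show that this anticyclotomic Kolyvagin system is primitive. The method is that of Kolyvagin \cite{Kolyvagin} and Rubin \cite{Rubin} for the Gras conjecture; see Oukhaba--Vigui\'e \cite{OV} for the primes dividing the number of roots of unity in $K$.

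In \S\ref{sec:local}, we deduce that these elliptic units cannot all be $\ell$-th powers modulo $\fp$. The idea that a local constraint on all derivative classes is incompatible with primitivity comes from work on Tamagawa numbers by Mazur--Rubin \cite{MR}, B\"uy\"ukboduk \cite{Buy} and Jetchev \cite{Jetchev}.

In \S\ref{sec:proofs}, we use norm relations at an auxiliary split prime to show that the failure of Theorem~\ref{thm:main} would impose exactly this constraint. We then prove Theorem~\ref{thm:jac}.

\section{Set-up and notation}\label{sec:setup}

We fix an ordinary elliptic curve $E_0/k$, and write $\cI$ for its isogeny class. The prime $p$ splits in $K=\operatorname{End}(E_0)\otimes\QQ$. We regard $K$ as a subfield of $\overline\QQ\subset\CC$, and denote complex conjugation by $\tau$. Fix a place of $\overline\QQ$ above $p$, identify its residue field with $k$, and let $\fp$ be the prime of $K$ below it. By Deuring's theory, every elliptic curve over $\overline{\QQ}$ with CM by $\cO_K$ reduces to a member of $\cI$.

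For an integer $m\ge1$, let $K(m)$ be the ray class field modulo $m$ and put $\cG_m=\Gal(K(m)/K)$. The Artin symbol of an ideal $\fb$ is $\sigma_\fb$, and $\sigma_a=\sigma_{a\cO_K}$ for $a\in\ZZ$. The elements $\sigma_a$ form a subgroup $Z_m\subset\cG_m$, isomorphic to $(\ZZ/m)^\times/\{\pm1\}$. Its fixed field is the ring class field $K[m]$. For a character $\psi$ of $G_K$, put $\psi^\tau(g)=\psi(\tau g\tau)$.

The letter $\ell$ denotes a prime different from $p$; it may be $2$. We write $\cO\subset\Zlb$ for the ring of integers of a sufficiently large finite extension of $\QQ_\ell$, $\varpi$ for a uniformizer and $\FF$ for the residue field. Unadorned tensor products of abelian groups are over $\ZZ$, and are written additively. Thus $\cO\otimes k^\times$ only sees the $\ell$-primary part of $k^\times$.

Let $c>1$ be prime to $6$. To an elliptic curve $E$ over any base, Kato \cite[Proposition~1.3]{Kato} attaches a unit ${}_c\theta_E$ on $E\setminus E[c]$ with divisor $c^2(0)-E[c]$. It is compatible with base change, and every isogeny $h:E\to E'$ of degree prime to $c$ satisfies
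\begin{equation}\label{eq:dist}
h_*({}_c\theta_E)={}_c\theta_{E'} .
\end{equation}

\begin{defn}
Let $m\geq 4$ be prime to $cp$, and let $\omega$ be a $\Zlb$-valued Dirichlet character modulo $m$. For $E/k$ and $P\in E(k)$ of order $m$, put
\[
\Theta_m(E,P)=\sum_{a\in(\ZZ/m)^\times}\omega(a)^{-1}\otimes{}_c\theta_E(aP)\ \in\ \Zlb\otimes k^\times .
\]
We also regard $\Theta_m$ as a $\Zlb$-linear combination of units on $Y_1(m)$. The dependence on $c$ and $\omega$ is left out of the notation.
\end{defn}

\section{Modular units}\label{sec:units}

\subsection{Principal series}
Let $\bA$ be the ring of finite ad\`eles of $\QQ$ away from $p$. The group $\SL_2(\bA)$ acts on $Y_\infty=\varprojlim_{p\nmid N}Y(N)$ and preserves each isogeny class. Consider the group of rational functions on the curves $X(N)$ that satisfy (\textbf{div}), modulo constants, and let $\cV$ be its tensor product with $\Qlb$. Let $\cU\subset\cV$ be the span of the modular units. We fix an isomorphism $\Qlb\simeq\CC$ in this section.

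Let $\cB$ be the space of smooth functions $F:\SL_2(\bA)\to\Qlb$ such that
\[
F\left(\begin{pmatrix}a&b\\0&a^{-1}\end{pmatrix}g\right)=|a|_{\bA}^2F(g),\qquad a\in\ZZ_{(p)}^\times,\ b\in\bA .
\]
For $u\in\cV$, let $\ord(u)(g)$ be the order of the expansion of $gu$ on the Tate curve. This is the usual equivariant map $\ord:\cV\to\cB$ (cf.\ \cite{Scholl}). If $u$ has level $N$, the values of $N\ord(u)$ on $\prod_{r\ne p}\SL_2(\ZZ_r)$ are the orders of $u$ at the cusps of $X(N)$. In particular, $\ord$ is injective on $\cU$.

Left translation by the diagonal torus gives a decomposition
\[
\cB=\bigoplus_\omega\cB_\omega,\qquad \cB_\omega={\bigotimes_{r\neq p}}'\,I_r .
\]
Here $\omega$ runs over the even Dirichlet characters of conductor prime to $p$, and $I_r$ is the representation of $\SL_2(\QQ_r)$ obtained by unnormalized induction from $\omega_r|\cdot|_r^2$. The local component $\omega_r$ is trivial exactly when $\omega$ is unramified at $r$ and $\omega(r)=1$. The order of ${}_c\theta$ at a torsion point of the Tate curve depends only on the valuation of that point. Hence $\ord(\Theta_m)$ lies in a single summand, and we index the summands so that this is $\cB_\omega$.

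We recall the structure of $I_r$ (see \cite[Chapter~2]{GGPS}). If $\omega_r\ne1$, then $I_r$ is irreducible. If $\omega_r=1$, it is a non-split extension of the trivial representation by the Steinberg representation, and the latter is the kernel of averaging over $\SL_2(\ZZ_r)$. In both cases $I_r$ has a unique irreducible subrepresentation $I_r^0$.

\begin{lemma}\label{lem:socle}
Let $W\ne0$ be a subrepresentation of $\cB$.
\begin{itemize}
\item[i)] $W$ carries no invariant positive definite Hermitian form.
\item[ii)] There exist $N$ prime to $p$ and an even character $\omega$ modulo $N$ such that $\ord(\Theta_f)\in W$ for every multiple $f$ of $N$ prime to $p$ and every $c>1$ prime to $6fp$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a non-zero $w\in W$, of level $N$ say. We may suppose that $N$ has at least two prime factors. For $r\nmid Np$, the spherical Hecke algebra at $r$ acts on the level $N$ vectors of $\cB_\omega$ through a character that determines $\omega(r)$. After applying Hecke operators, we may therefore assume that $w$ lies in a single $\cB_\omega$, with $\omega$ defined modulo $N$.

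Let $r\equiv1\bmod N$ be a prime other than $p$. Then $\omega_r=1$, and the $\SL_2(\QQ_r)$-span of $w$ is isomorphic to $I_r$. As $I_r$ is a non-split extension, i) follows.

For ii), identify $\bigotimes_{r\mid f}I_r$ with the space of vectors in $\cB_\omega$ that are spherical outside $f$. It contains $w$ and $\ord(\Theta_f)$. Its only irreducible subrepresentation is $\bigotimes_{r\mid f}I_r^0$, which is thus contained in $W$. It remains to check that the average of $\Theta_f$ over $\SL_2(\ZZ_r)$ vanishes whenever $r\mid f$ and $\omega_r=1$.

Write $f=r^if_1$ with $r\nmid f_1$, so that $f_1>1$, and write $P=P_1+Q$ accordingly. The average is taken over all points $Q$ of order $r^i$. By \eqref{eq:dist},
\[
\prod_Q{}_c\theta_E(aP_1+aQ)=\frac{{}_c\theta_E(r^iaP_1)}{{}_c\theta_E(r^{i-1}aP_1)} .
\]
Since $\omega$ is defined modulo $f_1$ and $\omega(r)=1$, the numerator and denominator cancel when we sum over $a$ against $\omega(a)^{-1}$.
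\end{proof}

\subsection{A first reduction}

\begin{proposition}\label{prop:reduction}
Suppose that Theorem~\ref{thm:main} fails for $E_0$. Then there exist a prime $\ell\ne p$, an integer $N$ prime to $p$ and an even character $\omega$ modulo $N$ with the following property. For every multiple $f$ of $N$ prime to $p$ and every $c>1$ prime to $6fp$, there is an $e\ge0$ such that
\[
\ell^e\,\Theta_{fn}(E,P)=0
\]
for all square-free $n>1$ prime to $cfp$, all $E\in\cI$ and all $P\in E(k)$ of order $fn$.
\end{proposition}

\begin{proof}
The group $k^\times$ is torsion, so the subgroup in Theorem~\ref{thm:main} has a proper $\ell$-primary part for some $\ell\neq p$. By Pontryagin duality, this part is killed by a non-zero vector $(a_i)\in\ZZ_\ell^s$. Thus $u=\sum a_i\otimes u_i$ defines a constant function $\cI_X\to\ZZ_\ell\otimes k^\times$. Let $W\subset\cV$ be the representation generated by $u$. Every element of $W$, multiplied by a suitable power of $\ell$, defines a constant function on the points of $Y_\infty$ above $\cI$. By (\textbf{ind}), we have $\ord(W)\neq0$.

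We claim that $W\cap\cU\ne0$. Orders of vanishing embed $\cV/\cU$ in the space of locally constant functions on the profinite set of supersingular points of $Y_\infty$. This representation is admissible, and it is unitary for the limit of the normalized counting measures. If $W\cap\cU=0$, then $W$ is admissible and unitary, and so is its quotient $\ord(W)$. This contradicts Lemma~\ref{lem:socle}~i).

Apply Lemma~\ref{lem:socle}~ii) to $\ord(W\cap\cU)$. Since $\ord$ is injective on $\cU$, we find that $\Theta_f\in W$. Hence $\ell^e\Theta_f(E,P)$ is independent of $E\in\cI$ and $P$, for some $e$. Finally, let $f\mid m$, let $r\nmid cmp$ be a prime, and let $P$ and $Q$ have orders $m$ and $r$. Then \eqref{eq:dist} gives
\[
\Theta_{mr}(E,P+Q)=\Theta_m(E/\langle Q\rangle,P)-\Theta_m(E,P).
\]
The proposition follows by induction on the number of prime factors of $n$.
\end{proof}

\section{Elliptic units}\label{sec:elliptic}

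\subsection{Preliminaries}
In this subsection, $m$ has at least two distinct prime factors $\geq5$. In particular, $\cO_K^\times$ injects into $(\cO_K/m)^\times$. Let $E=\CC/\cO_K$ and let $\fa\ne\cO_K$ be an ideal prime to $6m$. Kato's function ${}_\fa\theta_E$ has divisor $\Nm\fa\cdot(0)-E[\fa]$, and equals ${}_c\theta_E$ when $\fa=c\cO_K$. Put $z_m(\fa)={}_\fa\theta_E(1/m)$. We use the following classical facts, written additively; see \cite[\S\S15.4--15.5]{Kato}, \cite[\S3]{JK} and \cite[Chapter~II]{deShalit}.
\begin{itemize}
\item[(E1)] $z_m(\fa)$ is a unit of $K(m)$, and $\sigma_az_m(\fa)={}_\fa\theta_E(a/m)$ for $a\in\ZZ$ prime to $m$.
\item[(E2)] $(\Nm\fb-\sigma_\fb)z_m(\fa)=(\Nm\fa-\sigma_\fa)z_m(\fb)$.
\item[(E3)] If $m\mid m'$, then $\Nm_{K(m')/K(m)}z_{m'}(\fa)=\prod_{\fq\mid m',\,\fq\nmid m}(1-\sigma_\fq^{-1})\,z_m(\fa)$.
\item[(E4)] If $r\nmid m\Nm\fa$ is inert in $K$, then $z_{mr}(\fa)\equiv\sigma_r^{-1}z_m(\fa)$ modulo every prime above $r$.
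\item[(E5)] For a complex character $\psi$ of $\cG_m$,
\[
\sum_{\sigma\in\cG_m}\psi(\sigma)\log|\sigma z_m(\fa)|^2=-\bigl(\Nm\fa-\psi(\sigma_\fa)^{-1}\bigr)L_m'(0,\psi),
\]
where $L_m$ is the Hecke $L$-function without its Euler factors at the primes dividing $m$.
\end{itemize}
Property (E5) is Kronecker's second limit formula. Property (E4) holds because $E$ has supersingular reduction above $r$, so that its $r$-torsion reduces to zero.

\subsection{An index formula}\label{subsec:index}
From here to the end of \S\ref{sec:local}, we fix an integer $f$ prime to $p$ with at least two distinct prime factors $\ge5$, and a character $\vp:\cG_f\to\cO^\times$ of order prime to $\ell$. Let $L$ be the fixed field of $\ker\vp$ and put $G=\Gal(L/K)$. We assume:
\begin{itemize}
\item[(\textbf{gen})] $\vp\ne\vp^\tau$.
\item[(\textbf{dec})] No prime of $K$ dividing $f$ splits completely in $L$.
\end{itemize}
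By (\textbf{gen}), every faithful character $\psi$ of $G$ satisfies $\psi\not\equiv\psi^\tau\bmod\varpi$. So $\psi$ is congruent neither to the trivial character nor to the cyclotomic one, and $L\not\subset K(\mu_{\ell^\infty})$. We may thus fix a prime $\fa\nmid6fp$ with $\Nm\fa\equiv1\bmod\ell$ and $\sigma_\fa|_L\ne1$. We abbreviate $z_m=z_m(\fa)$.

For a $\ZZ[G]$-module $B$, put $B^\psi=e_\psi(\cO\otimes B)$, where $e_\psi$ is the idempotent of $\psi$. Let $U=\cO_L^\times$ and let $A$ be the class group of $L$. For faithful $\psi$, the module $U^\psi$ is free of rank one over $\cO$. Put $\ve=\Nm_{K(f)/L}z_f$.

\begin{lemma}\label{lem:index}
With both sums over the faithful characters of $G$,
\[
\sum_\psi\operatorname{length}\bigl(U^\psi/\cO e_\psi\ve\bigr)=\sum_\psi\operatorname{length}(A^\psi).
\]
\end{lemma}

\begin{proof}
For $d$ dividing $|G|$, let $e_d\in\ZZ_{(\ell)}[G]$ be the sum of the idempotents of the characters of order $d$, and put $B_d=e_d(\ZZ_{(\ell)}\otimes B)$. We write $\sim$ for equality up to $\ZZ_{(\ell)}^\times$. Consider the map $U\to\RR[G]$ sending $u$ to $\sum_\sigma\log|\sigma u|^2\,\sigma^{-1}$. For $d>1$, let $R_d$ be the determinant of the image of $U_d$ relative to $e_d\ZZ_{(\ell)}[G]$, and let $R_1=1$.

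Let $L'$ be the subfield of degree $d'$ over $K$. Since $\ell\nmid|G|$, the class number, the number of roots of unity and the regulator of $L'$ are, up to $\sim$, the products over $d\mid d'$ of $|A_d|$, $|\mu(L)_d|$ and $R_d$ respectively. The analytic class number formulas of all the $L'$ give, by induction on $d$,
\[
\prod_{\psi\text{ of order }d}L^*(0,\psi)\sim\frac{|A_d|\,R_d}{|\mu(L)_d|},
\]
where $L^*$ denotes the leading coefficient.

Take $d=|G|$. Then $\mu(L)_d=0$ and $L^*(0,\psi)=L'(0,\psi)$. By (E5), the image of $\ZZ_{(\ell)}[G]e_d\ve$ has determinant
\[
\pm\prod_{\psi\text{ faithful}}\bigl(\Nm\fa-\psi(\sigma_\fa)^{-1}\bigr)L_f'(0,\psi).
\]
The factors $\Nm\fa-\psi(\sigma_\fa)^{-1}$ are units at $\ell$ by the choice of $\fa$. So are the omitted Euler factors at $s=0$, by (\textbf{dec}). The determinant is therefore $\sim|A_d|R_d$. In other words, $\ZZ_{(\ell)}[G]e_d\ve$ has index $|A_d|$ in $U_d$. Now extend scalars to $\cO$.
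\end{proof}

\section{Kolyvagin classes at inert primes}\label{sec:koly}

Let $S$ be a finite $\tau$-stable set of primes of $K$ that contains $\fp$ and generates the class group. Let $M\ge4$ be a power of $\ell$ such that
\begin{equation}\label{eq:M}
\operatorname{length}(\cO/M)>\operatorname{length}\bigl(U^\psi/\cO e_\psi\ve\bigr)+\operatorname{length}(A^\psi)
\end{equation}
for all faithful characters $\psi$ of $G$. In this section, $\psi$ is any one of them.

\subsection{Admissible primes}
Put $F_0=K(f)(\mu_M)$, and let $F$ be obtained from $F_0$ by adjoining the $M$-th roots of all $S$-units of $K$. This is a finite Galois extension of $\QQ$.

\begin{defn}
A rational prime $r$ is \emph{admissible} if it is unramified in $F$, is prime to $f\fa$ and to $S$, and has Frobenius conjugate to $\tau$ in $\Gal(F/\QQ)$. A square-free product of such primes, possibly empty, is also called admissible.
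\end{defn}

An admissible prime $r$ is inert in $K$ and congruent to $-1$ modulo $M$, and $r\cO_K$ splits completely in $F$. The maximal subextension of $K(r)/K$ in which $S$ splits completely has Galois group $(\cO_K/r)^\times/\cO_{K,S}^\times$. As the $S$-units are $M$-th powers modulo $r$, it contains a cyclic extension $H_r/K$ of degree $M$. This extension is totally ramified at $r$ and unramified elsewhere. The elements of $(\ZZ/r)^\times$ are $(r+1)$-th powers in $(\cO_K/r)^\times$, so $H_r\subset K[r]$.

For admissible $n$, let $H_n\subset K[n]$ be the compositum of the $H_r$ with $r\mid n$, and put $L_n=LH_n$. Then $\Gal(L_n/K)=G\times\Gamma_n$, where $\Gamma_n=\prod_{r\mid n}\Gamma_r$ and $\Gamma_r=\Gal(H_r/K)$. The primes of $S$ split completely in $H_n$. If $r\nmid n$ is admissible, then $r\cO_K$ splits completely in $L_n$.

\begin{lemma}\label{lem:cheb}
Let $y\in(L^\times)^\psi/\varpi$ be non-zero. Let $\xi:G_L\to\FF$ be a non-zero continuous homomorphism with $\xi(\sigma g\sigma^{-1})=\psi(\sigma)\xi(g)$ for $\sigma\in G_K$. There are infinitely many admissible primes $r$ such that, for the primes $\fr\mid r$ of $L$, the residue of $y$ in $\FF\otimes(\cO_L/\fr)^\times$ and the value $\xi(\mathrm{Frob}_\fr)$ are both non-zero.
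\end{lemma}

\begin{proof}
Let $\chi_{\rm cyc}$ be the mod $\ell$ cyclotomic character. We view $y$ and $\xi$ as non-zero classes in $H^1(K,\FF(\vartheta))$, with $\vartheta=\chi_{\rm cyc}\psi^{-1}$ and $\vartheta=\psi$ respectively. In both cases $\vartheta\ne\vartheta^\tau$, so $\vartheta\notin\{1,\chi_{\rm cyc}\}$. The group $\Gal(F_0/K)$ is abelian, and it acts on $\Gal(F/F_0)$ by the cyclotomic character. It follows that $H^1(F/K,\FF(\vartheta))=0$. Each of the two classes thus restricts to a non-zero homomorphism $h:G_F\to\FF$.

Conjugation by $G_K$ scales the homomorphisms $g\mapsto h(g)$ and $g\mapsto h(\tau g\tau)$ by the distinct characters $\vartheta$ and $\vartheta^\tau$. Their sum $g\mapsto h((\tau g)^2)$ is therefore a non-zero homomorphism. A group is not a union of two proper subgroups, so there is a $g\in G_F$ with $h((\tau g)^2)\neq0$ for both classes. By Chebotarev's theorem, infinitely many $r$ have Frobenius $\tau g$ in a finite Galois extension of $\QQ$ that contains $F$ and splits both classes. All but finitely many of them have the stated properties at one prime $\fr\mid r$, and hence at all such primes by equivariance.
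\end{proof}

\subsection{Construction of classes}
For admissible $n$, put $\cX_n=(L_n^\times)^\psi$ and $\cX=\cX_1$. These modules are torsion-free, as $\psi$ is not congruent to the cyclotomic character. Define
\[
\ve_n=e_\psi\Nm_{K(fn)/L_n}z_{fn}\in(\cO_{L_n}^\times)^\psi .
\]
Let $r\nmid n$ be admissible. Since $\sigma_r$ is trivial on $L_n$, (E3) and (E4) give
\begin{equation}\label{eq:ES}
\Nm_{L_{nr}/L_n}\ve_{nr}=0,\qquad \ve_{nr}\equiv\frac{r^2-1}{M}\,\ve_n\quad\text{modulo every prime above }r.
\end{equation}
For the congruence, note that $\Gal(K(fnr)/L_{nr})\to\Gal(K(fn)/L_n)$ is surjective with kernel of order $(r^2-1)/M$.

Choose generators $\gamma_r$ of $\Gamma_r$, and put $D_r=\sum_{i=0}^{M-1}i\gamma_r^i$ and $D_n=\prod_{r\mid n}D_r$. The identity $(\gamma_r-1)D_r=M-\sum_{i=0}^{M-1}\gamma_r^i$ shows that
\begin{equation}\label{eq:telescope}
(\gamma_r-1)D_n\ve_n=M\,D_{n/r}\ve_n\qquad(r\mid n).
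\end{equation}
By Hilbert's Theorem~90 and torsion-freeness, $\cX/M=(\cX_n/M)^{\Gamma_n}$.

\begin{defn}
We let $\kappa_n\in\cX/M$ be the class of $D_n\ve_n$, and $\bar\kappa_n$ its image in $\cX/\varpi$.
\end{defn}

For an admissible prime $r$, the space $((L\otimes\QQ_r)^\times)^\psi/\varpi$ is a plane over $\FF$, in which the units form a line. The extension $L_r/L$ is cyclic, and totally and tamely ramified above $r$. So the kernel of the map to $((L_r\otimes\QQ_r)^\times)^\psi/\varpi$ is a second line. As in \cite{MR}, we call it the \emph{transverse} line.

\begin{proposition}\label{prop:classes}
Let $n$ be admissible.
\begin{itemize}
\item[i)] The valuation of $\kappa_n$ is zero in $\cO/M$ at every prime not dividing $n$.
\item[ii)] If $r\mid n$, then $\bar\kappa_n$ is transverse at $r$.
\item[iii)] Let $r\nmid n$ be admissible and $\fr\mid r$ a prime of $L$. The valuation $v_\fr(\kappa_{nr})$ and the residue of $\kappa_n$ in $(\cO/M)\otimes(\cO_L/\fr)^\times\simeq\cO/M$ generate the same ideal of $\cO/M$.
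\end{itemize}
\end{proposition}

\begin{proof}
Part i) holds because $\ve_n$ is a unit and $L_n/L$ is unramified outside $n$.

For ii), the fields $L_n$ and $L_r$ have the same completions above $r$, and $\gamma_r$ acts trivially on their residue fields. So $D_r$ acts on residues as multiplication by $M(M-1)/2$, which is divisible by $\ell$. The unit $D_n\ve_n$ is therefore zero modulo $\varpi$ in these completions.

For iii), represent $\kappa_{nr}$ by $x\in\cX$, and write $x=D_{nr}\ve_{nr}-M\beta$ with $\beta\in\cX_{nr}$. By \eqref{eq:telescope}, $(\gamma_r-1)\beta=D_n\ve_{nr}$. Let $\fR\mid\fr$ be a prime of $L_{nr}$. Its ramification index over $\fr$ is $M$, so $v_\fr(x)=-v_\fR(\beta)$. By tame ramification, there is a $\zeta\in\FF_{r^2}^\times$ of order $M$ such that $\gamma_r(b)/b\equiv\zeta^{v_\fR(b)}\bmod\fR$ for all $b\in L_{nr}^\times$. Together with \eqref{eq:ES}, this gives
\[
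-v_\fr(x)\otimes\zeta=\frac{r^2-1}{M}\,\bigl(D_n\ve_n\bmod\fR\bigr)\qquad\text{in }\cO\otimes\FF_{r^2}^\times .
\]
Since $\fr$ splits completely in $L_n$, the residue of $D_n\ve_n$ agrees modulo $M$ with that of $\kappa_n$. The assertion follows, as the power $(r^2-1)/M$ identifies $\FF_{r^2}^\times/M$ with $\langle\zeta\rangle$.
\end{proof}

\subsection{Primitivity}

\begin{proposition}\label{prop:primitive}
For every faithful $\psi$, there is an admissible $n$ with $\bar\kappa_n\ne0$.
\end{proposition}

\begin{proof}
For $\kappa_n\neq0$, let $\nu(n)$ be the largest $\nu$ with $\kappa_n\in\varpi^\nu(\cX/M)$. As $\cX/U^\psi$ is torsion-free, \eqref{eq:M} shows that $\kappa_1\neq0$ and $\nu(1)=\operatorname{length}(U^\psi/\cO e_\psi\ve)$. Let $A(n)\subset A^\psi$ be generated by the $\psi$-components of the primes dividing $n$. Consider the admissible $n$ such that
\begin{equation}\label{eq:induction}
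\kappa_n\ne0\quad\text{and}\quad\operatorname{length}A(n)\le\nu(1)-\nu(n).
\end{equation}
The integer $n=1$ is one of them. Choose one with $A(n)$ maximal. We claim that $A(n)=A^\psi$.

If not, take a non-zero $\cO$-linear map $\xi:A^\psi/A(n)\to\FF$, and view it as a homomorphism on $G_L$ by class field theory. Write $\kappa_n=\varpi^{\nu(n)}y$ with $y\in\cX\setminus\varpi\cX$. Apply Lemma~\ref{lem:cheb} to $y$ and $\xi$, to obtain a prime $r\nmid n$ at which $y$ is a unit. Then $A(nr)\supsetneq A(n)$.

By Proposition~\ref{prop:classes}~iii), $v_\fr(\kappa_{nr})$ generates $\varpi^{\nu(n)}(\cO/M)$. So $\kappa_{nr}\ne0$ and $\nu(nr)\le\nu(n)$. Write $\kappa_{nr}=\varpi^{\nu(nr)}y'$ with $y'\in\cX$. Modulo $M\varpi^{-\nu(nr)}$, the divisor of $y'$ is the sum of a divisor above $n$ and a unit multiple of $\varpi^{\nu(n)-\nu(nr)}e_\psi\fr$. By \eqref{eq:M}, $M\varpi^{-\nu(nr)}$ kills $A^\psi$. Hence the cyclic module $A(nr)/A(n)$ is killed by $\varpi^{\nu(n)-\nu(nr)}$, and $nr$ satisfies \eqref{eq:induction}. This contradicts maximality and proves the claim.

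For each faithful $\psi$ we have found an $n$ with
\[
\operatorname{length}(A^\psi)+\nu(n)\le\operatorname{length}\bigl(U^\psi/\cO e_\psi\ve\bigr).
\]
Summing over $\psi$ and comparing with Lemma~\ref{lem:index}, we see that $\nu(n)=0$ in every case.
\end{proof}

\section{The reduction of elliptic units at $\fp$}\label{sec:local}

We keep the notation of \S\ref{subsec:index}, and add a third hypothesis:
\begin{itemize}
\item[(\textbf{Fr})] $\vp(\sigma_\fp)\equiv p\bmod\varpi$.
\end{itemize}
For a finite abelian $\ell$-extension $H/K$ unramified at $\fp$, put
\[
Q(H)=\bigl((\cO_{LH}/\fp\cO_{LH})^\times\bigr)^\vp/\varpi .
\]
Since $(\cO_L/\fp\cO_L)^\times\simeq\ZZ[G]/(\sigma_\fp-p)$, hypothesis (\textbf{Fr}) says that $\dim_\FF Q(K)=1$. If $LH\subset K(m)$, the \emph{image of $z_m$ in $Q(H)$} means the class of $e_\vp\Nm_{K(m)/LH}z_m$.

\begin{theorem}\label{thm:local}
Assume {\rm(\textbf{gen})}, {\rm(\textbf{dec})} and {\rm(\textbf{Fr})}, and let $S$ be as in \S\ref{sec:koly}. There is an admissible $n$ such that the image of $z_{fn}$ in $Q(H_n)$ is non-zero.
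\end{theorem}

\begin{proof}
Suppose otherwise, and take $\psi=\vp$ in \S\ref{sec:koly}. The primes above $\fp$ split completely in $L_n/L$, and $\kappa_n$ is the class of the unit $D_n\ve_n$. As $\ell\ne p$, our assumption implies that
\begin{equation}\label{eq:strict}
\text{the localization of $\bar\kappa_n$ above $\fp$ is zero, for all admissible $n$.}
\end{equation}

Let $\cJ$ be the $\vp$-part of the group of finite id\`eles of $L$, taken modulo $\varpi$. For a compact open subspace $\cK\subset\cJ$, let $\mathrm{Sel}(\cK)$ and $C(\cK)$ be the kernel and cokernel of $\cX/\varpi\to\cJ/\cK$. Let $\cK_0$ be the image of the unit id\`eles. Then $C(\cK_0)=A^\vp/\varpi$, and $\mathrm{Sel}(\cK_0)$ is an extension of $A^\vp[\varpi]$ by $U^\vp/\varpi$. Thus
\[
\dim\mathrm{Sel}(\cK_0)-\dim C(\cK_0)=1 .
\]
For $\cK'\subset\cK$ there is an exact sequence
\[
0\to\mathrm{Sel}(\cK')\to\mathrm{Sel}(\cK)\to\cK/\cK'\to C(\cK')\to C(\cK)\to0 .
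\]
So passing from $\cK$ to $\cK'$ lowers $\dim\mathrm{Sel}-\dim C$ by $\dim\cK/\cK'$.

By Proposition~\ref{prop:primitive}, we may choose $n$ with $\bar\kappa_n\ne0$. Define $\cK$ from $\cK_0$ by two changes: at each $r\mid n$, replace the line of units by the transverse line; above $\fp$, replace the line $Q(K)$ by zero. Then $\dim\mathrm{Sel}(\cK)=\dim C(\cK)$. By Proposition~\ref{prop:classes} and \eqref{eq:strict}, $\bar\kappa_n$ lies in $\mathrm{Sel}(\cK)$. Hence there is a non-zero linear form $\xi$ on $C(\cK)$. By class field theory, it defines a homomorphism $G_L\to\FF$ as in Lemma~\ref{lem:cheb}.

Apply that lemma to $\bar\kappa_n$ and $\xi$, to obtain an admissible prime $r\nmid n$, and let $\fr\mid r$. Away from $r$, the class $\bar\kappa_{nr}$ satisfies all the local conditions that define $\cK$, again by Proposition~\ref{prop:classes} and \eqref{eq:strict}. As $\xi$ vanishes on $\cK$ and on global classes,
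\[
0=\xi(\bar\kappa_{nr})=\sum_{\sigma\in G}v_{\sigma\fr}(\bar\kappa_{nr})\,\xi(\mathrm{Frob}_{\sigma\fr})=|G|\,v_\fr(\bar\kappa_{nr})\,\xi(\mathrm{Frob}_\fr).
\]
The right-hand side is non-zero, by the choice of $r$ and Proposition~\ref{prop:classes}~iii). This is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that the theorem fails, and let $\ell$, $N$ and $\omega$ be as in Proposition~\ref{prop:reduction}. After enlarging $N$, we may assume that it has two distinct prime factors $\ge5$, one of which splits in $K$. Since $\omega$ is even, it defines a character of $Z_m$ for every multiple $m$ of $N$.

\subsubsection{} We begin by choosing the character $\vp$.

\begin{lemma}\label{lem:character}
There exist a multiple $f$ of $N$, prime to $p$, and a character $\vp$ of $\cG_f$, of order prime to $\ell$, such that:
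\begin{itemize}
\item[i)] $\vp(\sigma_a)\equiv\omega(a)\bmod\varpi$ for all integers $a$ prime to $f$;
\item[ii)] {\rm(\textbf{gen})} and {\rm(\textbf{Fr})} hold;
\item[iii)] {\rm(\textbf{dec})} holds, except possibly at the prime above $2$ when $\ell=2$ and $2$ ramifies in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of primes dividing $Np$, and put $T_r=(K\otimes\QQ_r)^\times/\QQ_r^\times$. We first show that every character $\chi_\Sigma$ of $T_\Sigma=\prod_{r\in\Sigma}T_r$ of finite order prime to $\ell$ is the $\Sigma$-component of a ring class character of order prime to $\ell$.

For $m$ prime to $\Sigma$, put $V_m=\prod_{r\notin\Sigma}(\ZZ_r+m\cO_{K}\otimes\ZZ_r)^\times/\ZZ_r^\times$. The group $T_\Sigma\times V_m$ maps onto an open subgroup of $\varprojlim_n\Gal(K[n]/K)$. The kernel $\Delta_m$ is a subgroup of $K^\times/\QQ^\times$. The map $x\mapsto x/\bar x$ embeds $\Delta_1$ in the group of $\Sigma$-units, and sends $\Delta_m$ to elements congruent to $1$ modulo $m$. By Chevalley's theorem \cite{Chevalley}, a subgroup of finite index in a finitely generated subgroup of $K^\times$ contains a congruence subgroup whose modulus is prime to any given integer. So $\chi_\Sigma$ is trivial on $\Delta_m$ for some $m$. Extend it trivially to $V_m$, then extend it to the whole Galois group, and take the part of order prime to $\ell$. This proves the assertion.

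Now extend $\omega$ from $Z_N$ to $\cG_N$, and let $\vp_1$ be the part of order prime to $\ell$ of this extension. Put $\vp=\vp_1\chi$, where $\chi$ is a ring class character of order prime to $\ell$ with the following local components.
\begin{itemize}
\item[$\circ$] At $p$, take $\chi_p$ unramified and such that (\textbf{Fr}) holds.
\item[$\circ$] At a split prime $r\mid N$, take $\chi_r$ unramified of prime order, this order being prime to $2\ell$ and to the order of $\vp_1$. The two components of $\vp$ above $r$ are then non-trivial and distinct. In particular, (\textbf{gen}) holds.
\item[$\circ$] At a non-split prime $r\mid N$, take $\chi_r$ such that $\vp$ is non-trivial at $r$, if this is possible. It is possible whenever $T_r$ is not a pro-$\ell$ group. For $r\neq\ell$, the group $T_r$ has an infinite pro-$r$ subgroup. For $r=\ell$, it has a quotient of order $\ell+1$ if $r$ is inert, and of order $2$ if $r$ is ramified. The only case left is that $r=\ell=2$ is ramified, and there we take $\chi_r=1$.
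\end{itemize}
Let $f$ be the smallest multiple of $N$ such that $\vp$ factors through $\cG_f$. It is prime to $p$. If $r\mid f$ and $r\nmid N$, then $\chi$ is ramified at a prime above $r$, and hence at all of them since $\chi^\tau=\chi^{-1}$. So is $\vp$. This gives iii), and i) is clear.
\end{proof}

Fix such $f$ and $\vp$, and define $L$, $G$ and $\fa$ as in \S\ref{subsec:index}. We say that we are in the \emph{exceptional case} if (\textbf{dec}) fails. Then $\ell=2$, $2\cO_K=\fl^2$, and $\fl$ splits completely in $L$. Let $f'$ be the odd part of $f$ in the exceptional case, and $f'=f$ otherwise. In both cases $L\subset K(f')$, and the pair $(f',\vp)$ satisfies (\textbf{gen}), (\textbf{dec}) and (\textbf{Fr}). Fix also an integer $c>1$ prime to $6fp$.

\subsubsection{} We next translate Proposition~\ref{prop:reduction} into a statement about elliptic units. For a multiple $m$ of $f$ that is prime to $p$, the choice of a generator gives an isomorphism
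\[
\cO\otimes(\cO_{K(m)}/\fp\cO_{K(m)})^\times\simeq\cO[\cG_m]/(\sigma_\fp-p).
\]
Norm maps between these modules are surjective. So, with compatible generators, they become the natural projections. Let $\Lambda_m$ be the quotient of $\cO[\cG_m]$ by the relations $\sigma=\omega(\sigma)$ for $\sigma\in Z_m$; it is free over $\cO$. We write $[z]\in\Lambda_m/(\sigma_\fp-p)$ for the image of a unit $z$ of $K(m)$.

\begin{lemma}\label{lem:bounded}
There is an $e'\geq 0$ such that $\ell^{e'}[z_{fn}]=0$ for all square-free $n>1$ prime to $cfp\Nm\fa$.
\end{lemma}

\begin{proof}
Put $m=fn$ and $N_\omega=\sum_{\sigma\in Z_m}\omega(\sigma)^{-1}\sigma$. Let $x\in\cO[\cG_m]$ lift the residue of $z_m(c\cO_K)$. By (E1), the residue of $2N_\omega z_m(c\cO_K)$ at each prime above $\fp$ has the form $\Theta_m(E,P)$ with $E\in\cI$. Proposition~\ref{prop:reduction} therefore gives
\[
2\ell^eN_\omega x=(\sigma_\fp-p)y,\qquad y\in\cO[\cG_m].
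\]
The element $\sigma_\fp-p$ is not a zero divisor, so $Z_m$ acts on $y$ through $\omega$. Hence $y\in N_\omega\cO[\cG_m]$. Multiplication by $N_\omega$ identifies $\Lambda_m$ with $N_\omega\cO[\cG_m]$, and we deduce that $2\ell^e[z_m(c\cO_K)]=0$. By (E2), it follows that $2\ell^e(c^2-\omega(c))[z_m]=0$. The factor in front is non-zero and independent of $n$.
\end{proof}

\subsubsection{} An auxiliary split prime removes the factor $\ell^{e'}$.

\begin{proposition}\label{prop:vanish}
Let $n\ge1$ be square-free and prime to $cfp\Nm\fa$, and let $H\subset K[n]$ be an $\ell$-extension of $K$. Then the image of $z_{fn}$ in $Q(H)$ is zero.
\end{proposition}

\begin{proof}
Choose $d\geq1$ such that $\gamma=\sigma_\fp^d$ is trivial on $K(fn)$ and $p^d\equiv1\bmod\ell^{e'}$. We claim that there is a split prime $t=\ft\bar\ft$, not dividing $cfnp\Nm\fa$, such that:
\begin{itemize}
\item[a)] $\sigma_\ft$ and $\sigma_{\bar\ft}$ are non-trivial on $L$;
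\item[b)] the order of $\gamma$ on $K[t]$ is divisible by $\ell^{e'}$.
\end{itemize}
Write $\fp^h=\pi\cO_K$ with $h\ge1$, put $\alpha=\pi/\bar\pi$, and fix $j$ with $\ell^j\nmid h$. Let $i\ge j$ and $K'=K(\mu_{\ell^i})$. The extension $K'(\alpha^{1/\ell^j})/K'$ has $\ell$-power degree, and it is non-trivial because it ramifies above $\fp$. The extensions $LK'$ and $\tau(L)K'$ of $K'$ are non-trivial and of degree prime to $\ell$. Hence some element of $G_{K'}$ is non-trivial on all three. Let $\ft$ be a degree one prime of $K$ with this Frobenius. Then a) holds, $t\equiv1\bmod\ell^i$, and $\alpha$ is not an $\ell^j$-th power modulo $\ft$. So $\ell^{i-j}$ divides the order of $\alpha$ modulo $\ft$. If $\sigma_\fp^b$ is trivial on $K[t]$, then $\pi^b\in\cO_K^\times(\ZZ+t\cO_K)$, whence $\alpha^{6b}\equiv1\bmod t$. Thus b) holds for large $i$.

Put $m=fnt$, and let $o$ be the order of $\gamma$ in $\cG_m/Z_m$. By b), $\ell^{e'}\mid o$. The element $\gamma^o\in Z_m$ is trivial on $K(fn)$, so $\omega(\gamma^o)=1$. It follows that $\gamma$ makes $\Lambda_m$ a free $\cO[\ZZ/o]$-module.

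Let $x\in\Lambda_m$ lift $[z_m]$. By Lemma~\ref{lem:bounded},
\begin{equation}\label{eq:divide}
\ell^{e'}x=(\sigma_\fp-p)y,\qquad y\in\Lambda_m .
\end{equation}
Modulo $\ell^{e'}$, we get $\gamma y\equiv p^dy\equiv y$. So $y$ is congruent to a multiple of $1+\gamma+\dots+\gamma^{o-1}$. This sum projects to $o$ in $\Lambda_{fn}$, and hence the projection of $y$ is divisible by $\ell^{e'}$. As $\Lambda_{fn}$ is torsion-free, \eqref{eq:divide} shows that $x$ projects into $(\sigma_\fp-p)\Lambda_{fn}$. By (E3), this says that
\[
(1-\sigma_\ft^{-1})(1-\sigma_{\bar\ft}^{-1})[z_{fn}]=0 .
\]

By Lemma~\ref{lem:character}~i) and the inclusion $H\subset K[n]$, the group $Z_{fn}$ acts on $Q(H)$ through $\omega$. The norm map to $Q(H)$ thus factors through $\Lambda_{fn}/(\sigma_\fp-p)$. On $Q(H)$, the element $\sigma_\ft$ acts as the product of a unipotent operator and the scalar $\vp(\sigma_\ft)$, which is not $1$ in $\FF$ by a). So $1-\sigma_\ft^{-1}$ is invertible on $Q(H)$, and the same holds for $\bar\ft$. The proposition follows.
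\end{proof}

\subsubsection{} We can now reach a contradiction. Apply Theorem~\ref{thm:local} to $(f',\vp)$, with $S$ containing the primes above $2cp$. We obtain an admissible $n$ such that the image $w_n$ of $z_{f'n}$ in $Q(H_n)$ is non-zero. Outside the exceptional case $f'=f$, and this contradicts Proposition~\ref{prop:vanish}.

Suppose that we are in the exceptional case. Then $p$ is odd, so $\sqrt2\notin K(\sqrt p)$. Also, $L\tau(L)$ has odd degree over $K$. By Chebotarev's theorem, there is a split prime $t=\ft\bar\ft$, not dividing $cfnp\Nm\fa$, such that $\sigma_\ft$ and $\sigma_{\bar\ft}$ are non-trivial on $L$, and
\[
\left(\frac pt\right)=1,\qquad\left(\frac2t\right)=-1 .
\]
The character $\fb\mapsto\bigl(\frac{\Nm\fb}{t}\bigr)$ cuts out a quadratic extension of $K$ inside $K[t]$, in which $\fp$ splits and $\fl$ is inert. Let $H$ be its compositum with $H_n$. Since $\fl$ splits completely in $L_n$, the element $\sigma_\fl$ generates the group $\Gal(LH/L_n)$ of order two.

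Let $w$ be the image of $z_{f'nt}$ in $Q(H)$. By (E3), the image of $z_{fnt}$ is $(1-\sigma_\fl)w$, which equals $(1+\sigma_\fl)w$ because $\ell=2$. It vanishes by Proposition~\ref{prop:vanish}. The map $Q(H_n)\to Q(H)$ is injective, as $\fp$ splits completely in $H$. So the norm of $w$ to $Q(H_n)$ is zero. By (E3) again, this norm is $(1-\sigma_\ft^{-1})(1-\sigma_{\bar\ft}^{-1})w_n$, and both factors are invertible on $Q(H_n)$. Hence $w_n=0$. This contradiction proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:jac}}
Fix an integer $d>1/\epsilon$. The curve $X$ is dominated by $X_1(N)$ for some $N\ge5$ prime to $p$. Choose a prime $r_0\nmid Np$, put $N'=Nr_0^{d-1}$, and let $X'=X_1(N')$, with genus $g'$ and Jacobian $J'$. The $d$ degeneracy maps $X'\to X_1(N)$ induce a surjection $J'\to J_1(N)^d$. Indeed, this holds in characteristic zero by the theory of oldforms, and all the varieties have good reduction at $p$. We obtain a surjection $J'\to J^d$, induced by maps that send $\cI_{X'}$ to $\cI_X$.

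Let $\FF_{q_0}$ be a field of definition for these maps and for $E_0$, and let $\pi\in\cO_K$ be the Frobenius of $E_0$ over it. We first show that, for infinitely many $q=q_0^m$,
\begin{equation}\label{eq:many}
\#\bigl(\cI_{X'}\cap X'(\FF_q)\bigr)\ge(2g'+2)\sqrt q .
\end{equation}
Let $R$ be a product of distinct inert primes, and restrict to $m$ with $\pi^m\equiv1\bmod N'R$. The order $\ZZ[(\pi^m-1)/N']$ has conductor
\[
b=\frac{|\pi^m-\bar\pi^m|}{N'\sqrt{|D_K|}},
\]
where $D_K$ is the discriminant of $K$, and $R\mid b$. As $\pi/\bar\pi$ is not a root of unity, $|\pi^m-\bar\pi^m|\ge\sqrt q$ for infinitely many of these $m$. For each $a\mid b$, the number of $j$-invariants of curves over $\FF_q$ with Frobenius $\pi^m$ and endomorphism ring $\ZZ+a\cO_K$ is the class number $h(a)$ of this order \cite{Waterhouse}; see also \cite[\S3]{ST}. Such a curve has rational $N'$-torsion, so it gives a point of $\cI_{X'}\cap X'(\FF_q)$. The class number formula for orders yields
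\[
\sum_{a\mid b}h(a)\ \ge\ \frac13\sum_{a\mid b}a\prod_{r\mid a}\left(1-\frac1r\Bigl(\frac{D_K}{r}\Bigr)\right)\ \ge\ \frac b3\prod_{r\mid R}\Bigl(1+\frac2r\Bigr).
\]
The product of $1+2/r$ over all inert primes diverges. So \eqref{eq:many} holds for a suitable $R$.

For such $q$, let $\Delta'\subset J'(\FF_q)$ and $\Delta\subset J(\FF_q)$ be generated by the differences of the $\FF_q$-points of $\cI_{X'}$ and $\cI_X$ respectively. Let $n$ be the index of $\Delta'$. By class field theory for curves \cite{Serre}, there is a geometrically connected \'etale covering of $X'$ of degree $n$ in which all points of $\cI_{X'}\cap X'(\FF_q)$ split completely. Its genus is $n(g'-1)+1$. Weil's bound and \eqref{eq:many} give
\[
n(2g'+2)\sqrt q\le q+1+2\bigl(n(g'-1)+1\bigr)\sqrt q .
\]
Thus $4n\sqrt q\le(\sqrt q+1)^2$, and $n\le\sqrt q$.

By Lang's theorem, the cokernel of $J'(\FF_q)\to J(\FF_q)^d$ has order at most the number $C$ of geometric components of the kernel of $J'\to J^d$. The image of $\Delta'$ lies in $\Delta^d$. Therefore
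\[
[J(\FF_q):\Delta]^d\le C\sqrt q ,
\]
and the index of $\Delta$ is at most $q^\epsilon$ once $q$ is large. \qed

\end{document}
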